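# A short proof of the existence and linear stability of quasi-periodic standing gravity waves in finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Baldi, Berti, Haus and Montalto on small amplitude, linearly stable, time quasi-periodic standing gravity waves, which exist for a set of depths of asymptotically full measure. We describe the free surface in Lagrangian coordinates, so that the linearized equations have no transport term. An explicit basis of WKB solutions diagonalizes them up to a smoothing remainder, which an elementary KAM scheme then removes. All estimates take place in one family of Banach algebras, whose weights depend on the Nash–Moser scale. The proof needs no pseudo-differential calculus, tame estimates, action-angle variables or Whitney extension.

*Keywords:* water waves, KAM for PDEs, standing waves, Lagrangian coordinates, WKB method.

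## 1 Introduction

We study a two-dimensional ideal fluid in irrotational motion, under gravity normalized to 1. The fluid fills the region $-h<y<\eta(t,x)$, with $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\psi$ be the trace of the velocity potential on the free surface. The potential is harmonic, with zero normal derivative on the bottom, and we write $(V,B)$ for its gradient on the surface. The Dirichlet–Neumann operator is $G(\eta)\psi=B-\eta_xV$, and the equations of motion are [Za, CS]

$$
\partial_t\eta=G(\eta)\psi,\qquad 
\partial_t\psi=-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)} .\tag{1.1}
$$

We take $\eta$ with zero mean and $\psi$ modulo constants. A *standing wave* is a solution that is even in $x$, with $\eta$ even and $\psi$ odd in $t$.

Constructing standing waves is a small divisor problem. Time periodic ones were found by Plotnikov and Toland [PT] in finite depth, by Iooss, Plotnikov and Toland [IPT] in infinite depth, and by Alazard and Baldi [AB] with surface tension. Quasi-periodic ones were found by Berti and Montalto [BM] with surface tension, and by Baldi, Berti, Haus and Montalto [BBHM] for (1.1). This paper gives a short proof of the last result.

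### 1.1 Main result

The frequencies of (1.1) linearized at rest are $\Omega_j(h)=\sqrt{j\tanh(hj)}$, $j\ge1$. Fix $0<h_1<h_2$ and a finite set of tangential sites $\mathbb S\subset\mathbb N^+$, of cardinality $\nu\geq1$. Put $\omega^0=(\Omega_m)_{m\in\mathbb S}$.

**Theorem 1.1 (Quasi-periodic standing waves).** *Let $\bar s\ge\nu+3$ be an integer. There is $\varepsilon_0>0$ such that, for every $\vec a\in(0,\infty)^{\mathbb S}$ with $|\vec a|\le\varepsilon_0$, there is a Cantor-like set $\mathcal C\subset[h_1,h_2]$ with the following properties.*

*The measure of $\mathcal C$ tends to $h_2-h_1$ as $\vec a\to0$. For every $h\in\mathcal C$, system (1.1) has a standing wave solution $(\eta,\psi)(\tilde\omega t,x)$, with $\tilde\omega$ Diophantine, $(\eta,\psi)\in H^{\bar s}(\mathbb T^{\nu+1})$ and*

$$
\eta=\sum_{m\in\mathbb S}a_m\cos\varphi_m\cos mx+r_1,\qquad 
\psi=-\sum_{m\in\mathbb S}\frac{a_m}{\Omega_m}\sin\varphi_m\cos mx+r_2 .
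$$

*As $\vec a\to0$ one has $\tilde\omega\to\omega^0(h)$ and $\|r_1\|_{H^{\bar s}}+\|r_2\|_{H^{\bar s}}=o(|\vec a|)$. These solutions are linearly stable, in the sense of Theorem 1.2.*

This is Theorem 1.1 of [BBHM], with arbitrarily large $\bar s$. The limits are uniform in the direction of $\vec a$.

**Linear stability.** Let $\mathcal H^s_\varphi$ be the space of even perturbations $\hat u=(\hat\eta,\hat\psi)$, with $\hat\eta$ of zero mean, normed by

$$
\|\hat\eta\|_{H^{s-1/4}}+\|\hat\psi-B(\varphi,\cdot)\hat\eta\|_{\dot H^{s+1/4}} .\tag{1.2}
$$

Let $T_\varphi$ be the tangent space to the torus, spanned by the vectors $\partial_{\varphi_m}(\eta,\psi)(\varphi,\cdot)$.

**Theorem 1.2 (Linear stability).** *Let $3\le s\le\bar s$. For each solution of Theorem 1.1 there are real linear isomorphisms*

$$
\mathbb R^\nu\times\mathbb R^\nu\times\Big\{(c_j)_{j\in\mathbb N^+\setminus\mathbb S}:\sum j^{2s+\frac12}|c_j|^2<\infty\Big\}\ni(\phi,y,c)\longmapsto\hat u\in\mathcal H^s_\varphi ,
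$$

*bounded with bounded inverses uniformly in $\varphi$, that map $\{y=0,c=0\}$ onto $T_\varphi$. They transform the linearization of (1.1) at the solution into*

$$
\dot\phi=\tilde\Xi(\tilde\omega t)[y,c],\qquad\dot y=0,\qquad\dot c_j=\mathrm i\mu_jc_j ,\tag{1.3}
$$

*where $\tilde\Xi$ is linear and bounded and the $\mu_j$ are real. In particular, every solution of the linearized equations satisfies*

$$
\operatorname{dist}_{\mathcal H^s_{\tilde\omega t}}\big(\hat u(t),T_{\tilde\omega t}\big)\le C\operatorname{dist}_{\mathcal H^s_0}\big(\hat u(0),T_0\big)\qquad\forall t\in\mathbb R .\tag{1.4}
$$

**Remark 1.3.** Theorem 1.2 of [BBHM] is phrased in symplectic coordinates $(\phi,y,w)$ adapted to the torus, in which $y$ is conserved. There $(y,w)$ is a bounded linear function of $\hat u$ that vanishes on $T_\varphi$. Conversely, $\hat u-w$ is a tangent vector plus a trigonometric polynomial of size $O(|y|+\|w\|_{L^2})$. Thus $|y|+\|w\|_{\mathcal H^s_\varphi}$ is equivalent to the distance in (1.4), and (1.4) is the bound of [BBHM].

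That bound is displayed in [BBHM] without the term $B\hat\eta$ of (1.2), although the conjugation used there contains it. The term cannot be dropped. Indeed $B=0$ at $t=0$, and the linear flow maps $\mathcal H^s_0$ onto $\mathcal H^s_{\tilde\omega t}$. The latter space is not contained in $H^{s-1/4}\times\dot H^{s+1/4}$ when $B(\tilde\omega t,\cdot)\not\equiv0$.

**Literature.** Quasi-periodic traveling gravity waves were constructed in [FG, BFM] and, in three dimensions, in [FMT]. These works, surveyed in [Be], combine a Nash–Moser scheme with a pseudo-differential normal form, as [BBHM] does. Alazard and Shao [AS] replace the Nash–Moser scheme by a paradifferential fixed point argument for a class of hyperbolic systems. Chatzikaleas and Smulevici [ChS] use null coordinates in the reducibility of wave operators. We know of no shorter proof of Theorem 1.1 in the literature.

### 1.2 Ideas of the proof

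We keep the general plan of [BBHM]. The linearized operator is first reduced up to a smoothing remainder, and then diagonalized under Melnikov conditions that lose space derivatives. Small divisors are extended to all parameters by cut-offs, and the depth is handled by degenerate KAM theory [Ru, BaBM]. The simplifications are the following.

**1. Lagrangian coordinates.** The particle labels are part of the unknown. This removes the transport term, and with it the second Nash–Moser theorem used in [BBHM] to straighten it. Lagrangian variables were used for periodic standing waves in [PT]. The form of the linearized equations is classical [BHL, Wu, La].

**2. A WKB basis.** On a rapidly oscillating wave of positive frequency, the Dirichlet–Neumann operator acts as $-\mathrm i\partial_x$ up to a negligible error. The high Floquet modes therefore solve a differential equation, which we treat by one scalar recursion. This replaces Sections 8–12 of [BBHM]. The recursion is related to the descent method of [PT, IPT], and the Gram matrix argument showing that the modes form a basis is in the spirit of Ingham [In].

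**3. Weighted algebras.** At the scale $N$ we insert the weight $(1+|\mathbf n|/N)^S$ in all Sobolev norms. It is bounded on the approximate solution, and it passes unchanged through the whole linear analysis. One Banach algebra estimate then does the work of the usual pair of low and high norm estimates.

**4. No action-angle variables.** The frequency is an unknown, and the tangent vectors of the torus are put in the basis, as in [Ze, LGJV, BB]. Reversibility removes the remaining resonant terms, as in [Mo].

**5. One excision.** The iteration converges for every depth, and resonant depths are removed only at the end, as in [AS]. The dependence of the Floquet exponents on the approximate solution is obtained by adding a dummy parameter.

Apart from textbook analysis, we quote only the shape derivative formula (5.2) and the sublevel estimate (3.2). No lemma of [BBHM] is used.

**Notation.** We write $D=-\mathrm i\partial_x$, $\partial_\omega=\omega\cdot\partial_\varphi$ and $\langle\mathbf n\rangle=\max(1,|\mathbf n|)$, where $|\mathbf n|$ is the $\ell^1$ norm. Averages are denoted by $\langle f\rangle_\varphi$ and $\langle f\rangle_x$, and $Pf=f-\langle f\rangle_x$. The projections $\Pi_{\le0}$, $\Pi_{\ge0}$, $\Pi_{<0}$, $\Pi_0$ refer to the frequency in $x$.

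## 2 Functional setting

Let $k_0$ be given by Proposition 3.1 below, and put

$$
\begin{gathered}
s_0=\bar s,\qquad k=k_0+1,\qquad\tau=k_0(\nu+3)+1,\qquad\sigma=(k+1)\tau+k,\\
s_1=s_0+3\sigma+2k+6,\qquad b=s_1+\sigma+2,\qquad s_2=b+s_0 .
\end{gathered}
$$

An integer $s_*>s_2$ is chosen in Section 6, and afterwards we set $S=192s_*$. **Whenever an index is said to be large enough, its size does not depend on $S$.** Next we fix $\gamma\in(0,1/2)$, and finally we let $\varepsilon=|\vec a|\to0$.

The constants $C$ and the symbols $O(\cdot)$, $o(1)$ may depend on $S$ and $\gamma$. They are uniform in the scale $N$, in the direction of $\vec a$ and in the approximate solution.

### 2.1 Function spaces

All objects may depend on $\lambda=(h,\varsigma)\in\mathcal P=[h_1,h_2]\times[0,1]$. The dummy parameter $\varsigma$ is used only in Section 4.2. For $N\in[1,\infty]$ and functions on $\mathbb T^d$, $d\le\nu+3$, define

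$$
w_N(\mathbf n)=\Big(1+\frac{|\mathbf n|}N\Big)^S,\qquad
\|f\|_{H^s_N}^2=\sum_{\mathbf n}\langle\mathbf n\rangle^{2s}w_N(\mathbf n)^2|f_{\mathbf n}|^2,\qquad
\|f\|_{s,N}=\max_{|\kappa|\le k}\sup_{\lambda}\|\partial_\lambda^\kappa f\|_{H^s_N}.
$$

We write $\|f\|_s$ when $N$ is arbitrary but fixed. For scalars this is the $C^k(\mathcal P)$ norm.

Since $w_N(\mathbf n+\mathbf n')\le w_N(\mathbf n)w_N(\mathbf n')$, the usual proof gives

$$
\|fg\|_s\le C\|f\|_s\|g\|_s\qquad(s\ge s_0).
$$

Analytic functions of small elements are therefore estimated by their power series. If we identify an integral operator $K$ with its kernel $K(\varphi,x,x')$, then also $\|Kf\|_s\le C\|K\|_s\|f\|_s$ and $\|KK'\|_s\le C\|K\|_s\|K'\|_s$.

Let $\mathsf P_N$ be the truncation to $|\mathbf n|\le N$, and $\mathsf P_N^\perp=1-\mathsf P_N$. For $r\geq0$,

$$
\|\mathsf P_Nf\|_{s+r,N}\le CN^r\|f\|_{s,\infty},\qquad
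\|\mathsf P_{N'}^\perp f\|_{s,\infty}\le(N/N')^S\|f\|_{s,N}.\tag{2.1}
$$

For integer $s$, uniformly in $N$,

$$
\|f\|_{H^s_N}\simeq\sum_{|\alpha|\le s+S}N^{-(|\alpha|-s)_+}\|\partial^\alpha f\|_{L^2}.\tag{2.2}
$$

When $N=\infty$ only the terms with $|\alpha|\le s$ are present.

Fix an even smooth function $\chi$ that vanishes near $0$ and equals $1$ outside $[-\frac12,\frac12]$. For $L\ge1$ put $\iota_L(t)=\chi(tL^\tau/\gamma)/t$, with $\iota_L(0)=0$. By the chain rule, for real $f$,

$$
\|f\|_{C^k}\le CL\quad\Longrightarrow\quad\|\iota_L(f)\|_{C^k}\le C'L^\sigma .\tag{2.3}
$$

Given $\omega(\lambda)$ bounded in $C^k$, let $\Gamma$ be the Fourier multiplier $-\mathrm i\,\iota_{\langle\ell\rangle}(\omega\cdot\ell)$. It is a real operator, it exchanges even and odd functions of $\varphi$, and $\|\Gamma f\|_s\le C\|f\|_{s+\sigma}$. We call $\omega$ *Diophantine* if $|\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}$ for all $\ell\ne0$. In that case $\partial_\omega\Gamma f=f-\langle f\rangle_\varphi$.

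### 2.2 Linear operators

We identify a sequence $c=(c_j(\varphi))$ with the function $\sum c_je^{\mathrm ijx}$. We also allow index sets in which $0$ is repeated finitely many times. A matrix $R$ acts by $(Rc)_j=\sum_{j'}R_j^{j'}(\varphi)c_{j'}$, and $R_j^{j'}(\ell)$ denotes the Fourier coefficients of its entries. Put

$$
L=L(\ell,j,j')=\max(1,|\ell|,|j|,|j'|),\qquad
W=\sup_{\ell'}\frac{w_N(\ell+\ell',j)}{w_N(\ell',j')},\qquad
|R|_s=\sum_{\ell,j,j'}L^s\,W\,\|R_j^{j'}(\ell)\|_{C^k}.
$$

**Lemma 2.1 (Matrices).** *Let $s\ge0$.*

1. *$|RR'|_s\le C(|R|_s|R'|_0+|R|_0|R'|_s)$.*
2. *$\|Rc\|_s\le C|R|_s\|c\|_s$ and $\|\langle D\rangle Rc\|_s\le C|R|_{s+1}\|c\|_s$.*
3. *Suppose the columns of $R$ satisfy $\|R^{j}\|_{s+s_0,N}\le\delta\langle j\rangle^{-s-2}w_N(j)$, both for the given $N$ and for $N=\infty$. Then $|R|_s\le C\delta$.*

*Proof.* The weight $W$ is submultiplicative by its definition, and $L(\ell+\ell',j,j'')\le2\max\{L(\ell,j,j'),L(\ell',j',j'')\}$. This gives 1. A single coefficient $R_j^{j'}(\ell)$ multiplies a shift whose norm on $H^s_N$ is at most $CL^sW$, which gives 2. For 3, use

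$$
L\le\langle\ell,j\rangle\langle j'\rangle,\qquad W\le C\big(1+w_N(\ell,j)/w_N(j')\big),
$$

and the summability of $\langle\ell,j\rangle^{-s_0}\langle j'\rangle^{-2}$. ∎

### 2.3 Oscillatory operators

Let $\vartheta_j(\lambda,\varphi,x)$, $j\in\mathbb Z$, be real functions with

$$
\vartheta_0=0,\qquad\|\vartheta_j-\vartheta_{j'}\|_{s'}\le\delta|j-j'| .\tag{2.4}
$$

For amplitudes $A=(A_j(\lambda,\varphi,x))$ set

$$
E_j=e^{\mathrm i(jx+\vartheta_j)},\qquad\operatorname{Op}(A)c=\sum_jc_j(\varphi)A_jE_j,\qquad Q=\operatorname{Op}(1).
$$

Let $H^{s,a}=\langle D\rangle^{-a}H^s_N$.

**Lemma 2.2 (Oscillatory basis).** *Let $s\ge1$ be an integer and $0\le a\le1$. Let $s'$ be large enough and $\delta$ small. Then, for $|\kappa|\le k$,*

$$
\|\partial_\lambda^\kappa\operatorname{Op}(A)\|_{H^{s+|\kappa|,a}\to H^{s,a}}\le C\sup_j\|A_j\|_{s'} ,
$$

*and $Q$ is invertible on $H^{s,a}$ with $\|Q^{-1}\|\le C$. The same holds on $H^{s+a}(\mathbb T_x)$ for each fixed $\varphi$.*

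*Proof.* Normalize $\sup\|A_j\|_{s'}\le1$. For $j\ne j'$, the phase of $E_j\bar E_{j'}$ has $x$-derivative $(j-j')(1+O(\delta))$ in $C^2$. Two integrations by parts give, for each $\varphi$,

$$
|\langle A_jE_j\overline{A_{j'}E_{j'}}\rangle_x|\le C\langle j-j'\rangle^{-2}\|A_j\|_{C^2}\|A_{j'}\|_{C^2},\qquad
|\langle E_j\bar E_{j'}\rangle_x|\le C\delta|j-j'|^{-2}.
$$

The first bound also holds for $j=j'$. By Schur's test, $\operatorname{Op}(A)$ is bounded on $L^2$ by $C\sup\|A_j\|_{C^2}$, and $\|Qc\|_{L^2}\ge\frac12\|c\|_{L^2}$.

For any first order derivative $\partial$ in $(\lambda,\varphi,x)$, with the convention $\vartheta_0/0=0$,

$$
\partial\big(\operatorname{Op}(A)c\big)=\operatorname{Op}(A)\partial c+\operatorname{Op}(\partial A)c+\operatorname{Op}(A_j\,\partial\vartheta_j/j)\,\partial_xc .\tag{2.5}
$$

Iterating in $(\varphi,x)$ gives $\partial^\alpha\operatorname{Op}(A)c=\sum_{|\alpha'|\le|\alpha|}\operatorname{Op}(A^{\alpha\alpha'})\partial^{\alpha'}c$. Each $A_j^{\alpha\alpha'}$ is a sum of products of derivatives of $A_j$ and of $\partial\vartheta_j/j$, of total order $|\alpha|-|\alpha'|$. By (2.2) and Sobolev embedding,

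$$
\|A_j^{\alpha\alpha'}\|_{C^2}\le CN^{(|\alpha|-|\alpha'|-s)_+}\qquad(|\alpha|\le s+S).
$$

Since $(n-s)_++(n'-s)_+\le(n+n'-s)_+$, it follows from (2.2) that $\operatorname{Op}(A)$ is bounded on $H^s_N$. When $A=1$, every term other than $Q\partial^\alpha c$ carries a factor $\delta$. Hence $Q$ is bounded below on $H^s_N$. One more use of (2.5), with $\partial=\partial_x$, gives both bounds on $H^{s,1}$.

We now show that $Q$ is onto, for $a=0,1$. Let $Q_{n,t}$ be defined with the phases $t\vartheta_{\max(-n,\min(j,n))}$, $0\le t\le1$. These phases satisfy (2.4), so the $Q_{n,t}$ are uniformly bounded below. For fixed $n$ the phases are bounded in $j$, so $t\mapsto Q_{n,t}$ is continuous in operator norm. Since $Q_{n,0}=1$, each $Q_{n,1}$ is invertible.

Given $f\in H^{s,a}$, write $f=Q_{n,1}c^n$. The $c^n$ are bounded in $H^{s,a}$, so a subsequence converges in $L^2$ to some $c\in H^{s,a}$. Also $Q_{n,1}\to Q$ strongly on $L^2$. Thus $f=Qc$.

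Interpolation gives $0<a<1$, and (2.5) gives the derivatives in $\lambda$. For fixed $\varphi$, repeat the proof with $N=\infty$ and with $x$-derivatives only. ∎

**Lemma 2.3 (Non-stationary phase).** *Let $s\ge s_0$ and $r\ge0$ be integers. Let $s'$ be large enough and $\delta$ small. If $\|A\|_{s'}\le1$ and $\|K\|_{s'}\le1$, then for $j\ge1$*

$$
\|AE_j\|_s\le Cj^{s+k}w_N(j),\qquad
\|\Pi_{\le0}(AE_j)\|_s+\|K(AE_j)\|_s\le Cj^{-r}w_N(j).
$$

*Proof.* Put $r'=r+s+k+1$. For $|\kappa|\le k$ and $|\alpha|\le s+S$, the Leibniz rule gives $\partial_\lambda^\kappa\partial^\alpha(AE_j)=A'E_j$ with

$$
\|A'\|_{C^{r'}}\le Cj^k\max_{n\le|\alpha|}j^nN^{(|\alpha|-n-s)_+}\le Cj^{s+k}(N+j)^{(|\alpha|-s)_+}.
$$

Together with (2.2), this proves the first bound.

After $r'$ integrations by parts, the $x$-Fourier coefficient of $A'E_j$ at a frequency $n\le0$ is at most $C(j+|n|)^{-r'}\|A'\|_{C^{r'}}$. This proves the bound on $\Pi_{\le0}(AE_j)$. Finally, $r'$ integrations by parts in $x'$ give $K(AE_j)=j^{-r'}K'E_j$ with $\|K'\|_s\le C$, and the first bound applies. ∎

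## 3 Degenerate KAM theory

Extend $\Omega_j$ and $\operatorname{sq}(j)=\sqrt j$ to odd functions of $j\in\mathbb Z$. Let $\mathbb Z_\perp=\{j\in\mathbb Z:|j|\notin\mathbb S\}$, which contains $0$. A triple $(\ell,j,j')\in\mathbb Z^\nu\times\mathbb Z_\perp^2$ is *nontrivial* if $\ell\ne0$ or $j\ne j'$. For such a triple put

$$
\Delta=|\ell|+|\operatorname{sq}(j)-\operatorname{sq}(j')|,\qquad f^0(h)=\frac{\omega^0\cdot\ell-\Omega_j+\Omega_{j'}}{\Delta}.
$$

Comparing $j$ with its nearest neighbour gives

$$
\tfrac13\max\big(\langle j\rangle^{-1/2},\langle j'\rangle^{-1/2}\big)\le\Delta\le3L .\tag{3.1}
$$

**Proposition 3.1 (Transversality).** *There are $k_0\ge1$ and $\rho_0>0$ such that, for every nontrivial triple, $\|f^0\|_{C^{k_0+1}}\le1/\rho_0$ and $\max_{n\le k_0}|\partial_h^nf^0|\ge\rho_0$ on $[h_1,h_2]$.*

*Proof.* For $j\geq1$ the function $g_j=\Omega_j-\sqrt j$ is holomorphic in $\operatorname{Re}h>0$, and locally uniformly $O(\sqrt j\,e^{-2j\operatorname{Re}h})$. As $h\to+\infty$ it is asymptotic to $-\sqrt j\,e^{-2jh}$. Hence $1,g_1,g_2,\dots$ are linearly independent. By (3.1) the functions $f^0$ are locally uniformly bounded in $\operatorname{Re}h>0$, so Cauchy's estimates give the upper bound.

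Suppose the lower bound fails for all $k_0$ and $\rho_0$. Then some sequence of functions $f^0$ converges locally uniformly to a function with a zero of infinite order, hence to $0$.

Pass to a subsequence along which each of $j,j'$ is constant or tends to infinity in modulus. By (3.1), an index that tends to infinity has $g_{|j|}/\Delta\to0$. Along a further subsequence, the limit therefore has the form

$$
c_0+\sum_{m\in\mathbb S}c_m(\sqrt m+g_m)+\big(\text{a combination of at most two }g_j,\ j\notin\mathbb S\big),\qquad|c_0|+\sum_{m\in\mathbb S}|c_m|=1 .
$$

Linear independence forces all $c_m=0$, and then $c_0=0$. This is a contradiction. ∎

We use the classical sublevel estimate [Ru, Theorem 17.1] in the following form. If $\|f\|_{C^{k_0+1}}\le2/\rho_0$ and $\max_{n\le k_0}|\partial_h^nf|\ge\rho_0/2$ on $[h_1,h_2]$, then

$$
\big|\{h:|f(h)|\le\delta\}\big|\le C_0\,\delta^{1/k_0}\qquad\forall\delta>0,\tag{3.2}
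$$

where $C_0$ depends only on $k_0$, $\rho_0$ and $h_2-h_1$.

## 4 Nash–Moser theorem and measure estimates

### 4.1 The Lagrangian equations

From now on $x$ is a particle label. We parametrize the surface by $z=X+\mathrm iY=x+\zeta(\varphi,x)$, and write $Y=\eta\circ X$ and $\Phi=\psi\circ X$. Put

$$
\mathcal G\Phi=X_x\,(G(\eta)\psi)\circ X,\qquad v=\frac{\Phi_x+\mathrm i\mathcal G\Phi}{\bar z_x}=(V+\mathrm iB)\circ X .
$$

By Proposition A.1, $\mathcal G=|D|+K(\zeta)$ with an integral operator $K$. Define

$$
\mathsf f=\partial_\omega z-v,\qquad\mathsf g=\partial_\omega\Phi-\tfrac12|v|^2+Y ,
$$

$$
F=(F_0,F_1,F_2,F_3)=\Big(\langle YX_x\rangle_x,\ \ P\operatorname{Im}(\bar z_x\mathsf f),\ \ P\big(\mathsf g-\operatorname{Re}(\bar v\mathsf f)\big),\ \ \operatorname{Re}(\mathsf f/z_x)\Big).
$$

Since $\mathcal G\Phi$ has zero mean, $\langle\operatorname{Im}(\bar z_x\mathsf f)\rangle_x=\partial_\omega F_0$. Therefore

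$$
\mathsf f=z_x\Big(F_3+\mathrm i\,\frac{F_1+\partial_\omega F_0}{|z_x|^2}\Big),\qquad
\mathsf g_x=\partial_x\big(F_2+\operatorname{Re}(\bar v\mathsf f)\big).\tag{4.1}
$$

Suppose $F=0$. Then $\eta$ has zero mean, $\mathsf f=0$ and $\mathsf g_x=0$. In Eulerian variables the last two equations read

$$
\eta_t=B-V\eta_x,\qquad\psi_t+V\psi_x=\tfrac12(V^2+B^2)-\eta\quad\text{modulo constants}.
$$

As $\psi_x=V+B\eta_x$, this is (1.1).

We impose the following parities in $(\varphi,x)$: $\operatorname{Re}\zeta$ is even–odd, $Y$ is even–even, and $\Phi$ is odd–even. Then $F_0$ is even, $F_1$ is odd–even, $F_2$ is even–even, and $F_3$ is odd–odd.

We rescale by setting $U=(u,\omega)$ and $\mathcal F(U)=\varepsilon^{-1}F(\varepsilon u,\omega)$, where $\varepsilon u=(\zeta,\Phi)$. Let $\tilde a_m=\max(a_m/\varepsilon,\gamma)$, and let $U_0=(u_0,\omega^0)$ with

$$
u_0=\sum_{m\in\mathbb S}\tilde a_m\Big(\cos\varphi_m\big(-m\Omega_m^{-2}\sin mx+\mathrm i\cos mx\big),\ -\Omega_m^{-1}\sin\varphi_m\cos mx\Big).
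$$

This solves the equations linearized at rest.

We call $U(\lambda)$ *admissible* if it has the above parities and $\|U-U_0\|_{s_*,\infty}\le\varepsilon^{1/2}$. It is *$N$-admissible* if, in addition, $N=\infty$ or $u=\mathsf P_Nu$. By (2.1) we then have $\|U-U_0\|_{s_*,N}\le C\varepsilon^{1/2}$.

By Proposition A.1, $F$ is analytic in $(\zeta,\Phi)$, with a loss of three derivatives. It is affine in $\omega$ and vanishes at $(\zeta,\Phi)=0$. Hence, on $N$-admissible $U$ and for $s_0\le s\le s_*-3$,

$$
\mathcal F,\ d\mathcal F,\ d^2\mathcal F\ \text{ are bounded from }\|\cdot\|_{s+3}\text{ to }\|\cdot\|_s,\qquad\|\mathcal F(U_0)\|_{s_0,\infty}\le C\varepsilon .\tag{4.2}
$$

**Theorem 4.1 (Nash–Moser).** *For every $\gamma$ there is $\varepsilon(\gamma)>0$ such that the following holds for $\varepsilon\le\varepsilon(\gamma)$.*

*(i) To each admissible $U$ are associated real functions $\mu_j=-\mu_{-j}$ on $\mathcal P$, $j\in\mathbb Z_\perp$. Their values at $\lambda$ depend only on $h$ and $U(\lambda)$, and*

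$$
\mu_j=\Omega_j+\mathfrak m\operatorname{sq}(j)+\mathfrak r_j,\qquad
\|\mathfrak m\|_{C^k}+\sup_j\langle j\rangle^{1/2}\|\mathfrak r_j\|_{C^k}=o(1).\tag{4.3}
$$

*Let $\mathcal C(U)$ be the set of parameters where*

$$
|\omega\cdot\ell-\mu_j+\mu_{j'}|\ge\gamma L^{-\tau}\quad\text{for all nontrivial triples}.\tag{4.4}
$$

*(ii) There are admissible $U_n$, $0\le n\le\infty$, independent of $\varsigma$, with $\|U_\infty-U_n\|_{s_*,\infty}\le2^{-n}\varepsilon^{2/3}$, such that $\mathcal F(U_\infty)=0$ on $\mathcal C=\bigcap_{0\le n\le\infty}\mathcal C(U_n)$.*

Part (i) is proved in Section 7 and part (ii) in Section 8. Taking $j=j'=0$ in (4.4) shows that $\omega$ is Diophantine on $\mathcal C(U)$.

### 4.2 Measure estimates

**Theorem 4.2 (Measure estimates).** *If $\varepsilon(\gamma)$ is small enough, then $|[h_1,h_2]\setminus\mathcal C|\le C_*\gamma^{1/k_0}\log(1/\gamma)$, with $C_*$ independent of $\gamma$.*

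*Proof.* Fix a nontrivial triple, and let $f(U)=\omega\cdot\ell-\mu_j+\mu_{j'}$. By (4.3) and (3.1), for every admissible $U$,

$$
\|f(U)/\Delta-f^0\|_{C^k}=o(1),\tag{4.5}
$$

uniformly in the triple. Put $f_n=f(U_n)$. By Proposition 3.1, (3.1) and (3.2),

$$
\big|\{|f_n|\le2\gamma L^{-\tau}\}\big|\le C_0(6\gamma L^{1-\tau})^{1/k_0}\le6C_0\gamma^{1/k_0}L^{-\nu-3}.
$$

The family $U=U_n+2^n\varsigma(U_\infty-U_n)$ is admissible, and $f^0$ does not depend on $\varsigma$. So (4.5) gives $|\partial_\varsigma f(U)|\le L$. Comparing $\varsigma=0$ with $\varsigma=2^{-n}$, we obtain $|f_n-f_\infty|\le2^{-n}L$.

Consequently, if $2^n\ge L^{\tau+1}/\gamma$, the set $\{|f_n|<\gamma L^{-\tau}\}$ lies in $\{|f_\infty|\le2\gamma L^{-\tau}\}$. Each triple thus contributes at most $2+\log_2(L^{\tau+1}/\gamma)$ sets. The number of triples with a given $L$ is at most a constant times $L^{\nu+1}$. Summing over $L$ proves the theorem. ∎

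*Proof of Theorem 1.1.* Choose $\gamma=\gamma(\varepsilon)\to0$ so slowly that $\varepsilon\le\varepsilon(\gamma)$. The set $\mathcal C$ is obtained by removing countably many open resonant sets, and its measure tends to $h_2-h_1$.

For $h\in\mathcal C$, the zero $U_\infty=(u_\infty,\tilde\omega)$ of $\mathcal F$ gives the standing wave $\eta=Y\circ X^{-1}$, $\psi=P(\Phi\circ X^{-1})$. Its frequency is Diophantine and satisfies $|\tilde\omega-\omega^0|\le C\varepsilon^{1/2}$.

We have $X-x=O(\varepsilon)$ and $u_\infty-u_0=O(\varepsilon^{1/2})$ in $C^{\bar s+3}$, with constants independent of $\gamma$. Also $|\varepsilon\tilde a_m-a_m|\le\gamma\varepsilon$. Hence $r_1$ and $r_2$ are $O(\gamma\varepsilon+\varepsilon^{3/2})=o(\varepsilon)$ in $H^{\bar s}$. Stability is proved in Section 8. ∎

## 5 The linearized operator

In Sections 5–7, $U$ is $N$-admissible. No construction depends on $N$, and every estimate also holds with $N=\infty$.

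For a variation $\hat u=(\hat\zeta,\hat\Phi)$ introduce

$$
p=\operatorname{Im}(\bar z_x\hat\zeta),\qquad q=\hat\Phi-\operatorname{Re}(\bar v\hat\zeta),\qquad\xi=\operatorname{Re}(\hat\zeta/z_x).
$$

Here $q$ is Alinhac's good unknown. The change of variables is invertible, since $\hat\zeta/z_x=\xi+\mathrm ip/|z_x|^2$. Let $(p_m,q_m,\xi_m)$ correspond to $\hat u=\partial_{\varphi_m}u$. Put

$$
\mathfrak a=\operatorname{Im}\frac{\partial_\omega v+\mathrm i}{z_x}=1+O(\varepsilon),\qquad
\mathcal T(p,q)=\frac{q_x+2p\operatorname{Im}(v_x/z_x)}{|z_x|^2}.
$$

The function $\mathfrak a$ is even in $\varphi$ and in $x$.

**Lemma 5.1 (Linearization).** *For every $\hat u$, with no condition of parity in $\varphi$,*

$$
d_u\mathcal F(U)\hat u=\Big(\langle p\rangle_x,\ P(\partial_\omega p-\mathcal Gq),\ P(\partial_\omega q+\mathfrak ap),\ \partial_\omega\xi-\mathcal T(p,q)\Big)+\mathcal B[\mathcal F(U),\hat u],\tag{5.1}
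$$

*where $\mathcal B$ is bilinear and $\|\mathcal B[f,\hat u]\|_{s_0}\le C\|f\|_{s_0+3}\|\hat u\|_{s_0+3}$. Moreover $\partial_{\omega_m}\mathcal F=(0,Pp_m,Pq_m,\xi_m)$.*

*Proof.* The shape derivative formula [La] states that

$$
d_\eta\big(G(\eta)\psi\big)\hat\eta=-G(\eta)(B\hat\eta)-\partial_x(V\hat\eta).\tag{5.2}
$$

It implies that the variation of $\mathcal G\Phi$ is $\mathcal Gq-\partial_x\operatorname{Im}(\bar v\hat\zeta)$. Indeed, for purely imaginary $\hat\zeta$ this is (5.2). For a relabelling $\hat u=\xi\,(z_x,\Phi_x)$, both sides equal $\partial_x(\xi\,\mathcal G\Phi)$. Every variation is a sum of these two kinds.

Differentiating $\bar z_xv=\Phi_x+\mathrm i\mathcal G\Phi$ now gives

$$
\bar z_x\hat v=q_x+\mathrm i\mathcal Gq+v_x\overline{\hat\zeta}.
$$

Write $\equiv$ for equality modulo terms that are bilinear in $(\mathsf f,\mathsf g_x)$ and $\hat u$. By (4.1), such terms have the form $\mathcal B[\mathcal F(U),\hat u]$. Using $\hat{\mathsf f}=\partial_\omega\hat\zeta-\hat v$ and $\partial_\omega z_x=v_x+\mathsf f_x$, we find

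$$
\begin{aligned}
\operatorname{Im}(\bar z_x\hat{\mathsf f})&\equiv\partial_\omega p-\operatorname{Im}(\bar v_x\hat\zeta)-\mathcal Gq-\operatorname{Im}(v_x\overline{\hat\zeta})=\partial_\omega p-\mathcal Gq,\\
\operatorname{Re}(\hat{\mathsf f}/z_x)&\equiv\partial_\omega\xi+\operatorname{Re}\Big(\frac{v_x}{z_x}\cdot\frac{2\mathrm ip}{|z_x|^2}\Big)-\frac{q_x}{|z_x|^2}=\partial_\omega\xi-\mathcal T(p,q),\\
\hat{\mathsf g}-\operatorname{Re}(\bar v\hat{\mathsf f})&=\partial_\omega q+\operatorname{Re}\big((\partial_\omega v+\mathrm i)\overline{\hat\zeta}\big)\equiv\partial_\omega q+\mathfrak ap .
\end{aligned}
$$

The last step uses the identity

$$
(\partial_\omega v+\mathrm i)\bar z_x=\mathrm i\mathfrak a|z_x|^2+\mathsf g_x-\operatorname{Re}(v\bar{\mathsf f}_x),\tag{5.3}
$$

which follows by applying $\partial_\omega$ to $\operatorname{Re}(v\bar z_x)=\Phi_x$. The other terms in the variations of $F_1,F_2,F_3$ contain a factor $\mathsf f$. An integration by parts gives $\hat F_0=\langle p\rangle_x$. The formula for $\partial_{\omega_m}\mathcal F$ is immediate. ∎

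The main part of (5.1) is the operator

$$
\mathcal L(p,q)=\big(\partial_\omega p-\mathcal Gq,\ \partial_\omega q+P(\mathfrak ap)\big),
$$

which acts on complex pairs that are even and have zero mean in $x$. It commutes with complex conjugation. It anticommutes with the reversal $\mathcal R(p,q)(\varphi)=(p,-q)(-\varphi)$.

The tangent vectors $\mathbf t_m=(Pp_m,Pq_m)$ are real, and $\mathcal R\mathbf t_m=-\mathbf t_m$. Translation invariance gives $d_u\mathcal F\,\partial_{\varphi_m}u=\partial_{\varphi_m}\mathcal F$. Hence, by (5.1),

$$
\mathcal L\mathbf t_m=\big(\partial_{\varphi_m}\mathcal F_1,\ \partial_{\varphi_m}\mathcal F_2-(\partial_{\varphi_m}\mathcal F_0)P\mathfrak a\big)-(\mathcal B_1,\mathcal B_2)[\mathcal F,\partial_{\varphi_m}u].\tag{5.4}
$$

The right-hand side is linear in $\mathcal F(U)$.

## 6 Reduction up to smoothing operators

### 6.1 WKB solutions

Set $M=2(s_2+2k+b+4)$. We look for approximate Floquet solutions $(\beta/\mathfrak a,\mathrm i)\,e^{\mathrm i\Theta}e^{\mathrm i\mathsf mt}$, with

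$$
\beta^{(j)}=\sum_{n=-1}^Mj^{-n/2}\beta_n,\qquad
\Theta^{(j)}=jx+\sum_{n=-2}^Mj^{-n/2}\theta_n,\qquad
\mathsf m^{(j)}=\sum_{n=-1}^Mj^{-n/2}\mathsf m_n .
$$

**Lemma 6.1 (WKB recursion).** *Let $s'$ be given and $s_*$ large enough. There are functions $\beta_n,\theta_n$ of $(\lambda,\varphi,x)$ and real functions $\mathsf m_n(\lambda)$ with the following properties, where all bounds are in $\|\cdot\|_{s'}$.*

1. *$\operatorname{Res}_j:=(\beta^{(j)})^2/\mathfrak a-\mathrm i\partial_\omega(\beta^{(j)}/\mathfrak a)-\partial_x\Theta^{(j)}=O(j^{-M/2})$.*
2. *If $\omega$ is Diophantine, then $\partial_\omega\Theta^{(j)}=\beta^{(j)}-\mathsf m^{(j)}$.*
3. *The functions $\beta_n$ and $\mathrm i\theta_n$ have real Fourier coefficients. Moreover $\theta_{-2}$ and $\theta_{-1}$ are real valued, and $\mathsf m_0=0$.*
4. *$\beta_{-1}-1$, $\mathsf m_{-1}-1$ and all the other coefficients are $O(\varepsilon)$.*

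*Proof.* Put

$$
\mathsf m_{-1}=\big\langle\langle\sqrt{\mathfrak a}\rangle_\varphi^{-2}\big\rangle_x^{-1/2},\qquad
\beta_{-1}=\frac{\mathsf m_{-1}\sqrt{\mathfrak a}}{\langle\sqrt{\mathfrak a}\rangle_\varphi},\qquad
\theta_{-2}=\partial_x^{-1}\Big(\frac{\mathsf m_{-1}^2}{\langle\sqrt{\mathfrak a}\rangle_\varphi^{2}}-1\Big).
$$

Then the coefficient of $j$ in $\operatorname{Res}_j$ vanishes, and $\langle\beta_{-1}\rangle_\varphi=\mathsf m_{-1}$.

For $n=0,\dots,M$ we seek $\theta_{n-1}=\Gamma\beta_{n-1}+\tilde\theta_{n-1}(x)$. Let $\mathsf b=\mathfrak a/(2\beta_{-1})$. The coefficient of $j^{(1-n)/2}$ in $\operatorname{Res}_j$ vanishes if

$$
\beta_n=\mathsf b\,\partial_x\tilde\theta_{n-1}+f_n,\qquad
f_n=\mathsf b\Big(\partial_x\Gamma\beta_{n-1}+\mathrm i\partial_\omega\frac{\beta_{n-1}}{\mathfrak a}-\frac1{\mathfrak a}\sum_{n'=0}^{n-1}\beta_{n'}\beta_{n-1-n'}\Big).
$$

We choose

$$
\tilde\theta_{n-1}=\partial_x^{-1}\frac{\mathsf m_n-\langle f_n\rangle_\varphi}{\langle\mathsf b\rangle_\varphi},
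$$

where $\mathsf m_n$ is the unique constant for which the fraction has zero mean. Then $\langle\beta_n\rangle_\varphi=\mathsf m_n$. Finally put $\theta_M=\Gamma\beta_M$. This proves 1 and 2.

Each step loses a fixed number of derivatives, and 4 follows by induction from $\mathfrak a=1+O(\varepsilon)$.

The function $\mathfrak a$ has real Fourier coefficients. This property is preserved by products, real power series, averages, and the operators $\mathrm i\partial_\omega$, $\mathrm i\partial_x^{\pm1}$, $\mathrm i\Gamma$. So it holds for $\beta_n$ and $\mathrm i\theta_n$, and $\mathsf m_n$ is real. Since $f_0$ is odd in $\varphi$, we get $\mathsf m_0=0$ and $\tilde\theta_{-1}=0$. Hence $\theta_{-1}=\Gamma\beta_{-1}$ is real valued. ∎

### 6.2 The basis

Let $J=\log(1/\varepsilon)$. Let $\mathcal I$ be the set $\mathbb Z_\perp$ with the index $0$ replaced by $\nu$ copies $0_m=-0_m$, $m\in\mathbb S$. Write $\operatorname{Ev}$ for the even part in $x$. For $j\in\mathcal I$ define

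$$
\begin{aligned}
e_{0_m}&=(\cos\varphi_m,\,-\Omega_m^{-1}\sin\varphi_m)\cos mx,&\mu^0_{0_m}&=0,\\
e_j&=(\Omega_j,\mathrm i)\cos jx,&\mu_j^0&=\Omega_j&&(1\le j\le J),\\
e_j&=P\operatorname{Ev}\big[(\beta^{(j)}/\mathfrak a,\mathrm i)\,e^{\mathrm i\Theta^{(j)}}\big],&\mu_j^0&=\mathsf m^{(j)}&&(j>J),
\end{aligned}
$$

and $e_{-j}=\bar e_j$, $\mu^0_{-j}=-\mu^0_j$.

By Lemma 6.1, $\mathcal Re_j=e_{-j}$. The $\mu_j^0$ satisfy (4.3) with $\mathfrak m=\mathsf m_{-1}-1$: for $j>J$ use $\mathsf m_0=0$ and the exponential smallness of $\Omega_j-\sqrt j$, and for $j\le J$ use $\varepsilon J=o(1)$. Put

$$
\mathcal U(\phi,c)=\sum_{m\in\mathbb S}\phi_m\mathbf t_m+\sum_{j\in\mathcal I}c_je_j,\qquad
(\mathcal Dc)_j=-\mathrm i\partial_\omega c_j-\mu_j^0c_j .
$$

In the coordinates $(\phi,c)$, conjugation and reversal become

$$
(\phi,c)\mapsto\big(\bar\phi,(\overline{c_{-j}})_j\big),\qquad
(\phi,c)\mapsto\big(-\phi,(c_{-j})_j\big)(-\varphi).\tag{6.1}
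$$

**Proposition 6.2 (Reduction up to a smoothing remainder).** *Let $s_*$ be large enough.*

*(i) The map $\mathcal U$ is a bijection onto the even pairs with zero mean, and $\|\mathcal U^{\pm1}f\|_s\le C\|f\|_{s+k+1}$ for $s_0\le s\le s_2$. For each fixed $\varphi$ and $2\le s\le\bar s$, it is an isomorphism from the sequences in $H^{s+1/4}$ onto the even pairs with zero mean in $H^{s-1/4}\times H^{s+1/4}$, with uniform bounds.*

*(ii) There are matrices $\Xi,R$ with $|\Xi|_b+|R|_b=o(1)$ and*

$$
R_{-j}^{-j'}(-\ell)=-R_j^{j'}(\ell)\in\mathbb R,\tag{6.2}
$$

*such that, whenever $\omega$ is Diophantine,*

$$
\mathcal L\,\mathcal U(\phi,c)=\mathcal U\big(\partial_\omega\phi+\Xi c,\ \mathrm i(\mathcal D+R)c\big)+\sum_m\phi_m\mathcal L\mathbf t_m .\tag{6.3}
$$

*Proof.* Define the phases

$$
\vartheta_j=0\quad(0\le j\le J),\qquad\vartheta_j=j\theta_{-2}+\sqrt j\,\theta_{-1}\quad(j>J),\qquad\vartheta_{-j}(x)=\vartheta_j(-x).
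$$

They are real and satisfy (2.4) with $\delta=O(\varepsilon J)=o(1)$. For $j>J$ we have $e^{\mathrm i\Theta^{(j)}}=A_jE_j$ with $A_j=1+O(\varepsilon)$.

Call a family indexed by $j>J$ *negligible* if its norm $\|\cdot\|_s$ is $O(j^{-r}w_N(j))$ for any prescribed $s$ and $r$, once $s_*$ is large enough. By Lemma 2.1, a matrix with negligible columns has norm $O(1/J)=o(1)$. Since $\mathcal G-D=2|D|\Pi_{\le0}+K$, Lemma 2.3 shows that

$$
(\mathcal G-D)(AE_j)\quad\text{and}\quad\langle AE_j\rangle_x\quad\text{are negligible for bounded amplitudes }A.\tag{6.4}
$$

*Step 1: a model basis.* Let $\Lambda$ be the multiplier with symbol $\Lambda_j=\Omega_{|j|}$ for $j\ne0$, and $\Lambda_0=1$. We first modify the family $e_j$. For all $0\le j\le J$, including $0$ and the tangential sites, use $(\Lambda_j,\mathrm i)\cos jx$. For $j>J$, omit the projection $P$.

Together with its conjugate, this family defines a map on pairs of even functions $c_\pm=\sum_{j\ge0}c_{\pm,j}\cos jx$:

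$$
\mathcal U^\circ(c_+,c_-)=\Big(\operatorname{Op}(A')\Lambda c_++\overline{\operatorname{Op}(A')}\Lambda c_-,\ \ \mathrm i\operatorname{Op}(A)c_+-\mathrm i\,\overline{\operatorname{Op}(A)}c_-\Big).
$$

Here a bar denotes the conjugate operator. We have set $A_j=A_j'=1$ for $0\le j\le J$ and $A_j'=A_j\beta^{(j)}/(\mathfrak a\Omega_j)$ for $j>J$, and extended to $j<0$ by reflection in $x$. Both amplitudes are $1+o(1)$, uniformly in $j$.

We claim that $[\Lambda,Q]=o(1)$ as an operator $H^{s,3/4}\to H^{s,1/4}$, for integers $1\le s\le s_2+k$. The columns $|j|\le J$ of $[\Lambda^2,Q]$ vanish. For $j>J$ the column is

$$
(\partial_x\vartheta_j)E_j+(\Lambda^2-D)E_j+(j-\Omega_j^2)E_j ,
$$

and the columns $j<-J$ are obtained by reflection. The first terms form the operator $\operatorname{Op}(\partial_x\vartheta_j/j)|D|$. The other two are negligible, by Lemma 2.3. So $[\Lambda^2,Q]=o(1)$ from $H^{s,1}$ to $H^{s,0}$.

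For $\alpha,\alpha'>0$ one has $(\alpha+\alpha')^{-1}=\int_{\mathbb R}\alpha^{-1/2+\mathrm it}\alpha'^{-1/2-\mathrm it}\,dt/(2\cosh\pi t)$. Comparing matrix entries gives

$$
[\Lambda,Q]=\int_{\mathbb R}\Lambda^{-\frac12+\mathrm it}\,[\Lambda^2,Q]\,\Lambda^{-\frac12-\mathrm it}\,\frac{dt}{2\cosh\pi t}.
$$

Since $\Lambda\simeq\langle D\rangle^{1/2}$, the claim follows.

By the claim and Lemma 2.2, $\mathcal U^\circ$ differs by $o(1)$ from

$$
(c_+,c_-)\mapsto\big(\Lambda(Qc_++\bar Qc_-),\ \mathrm i(Qc_+-\bar Qc_-)\big),
$$

as an operator from $H^{s,3/4}\times H^{s,3/4}$ to $H^{s,1/4}\times H^{s,3/4}$. The displayed map is an isomorphism on even functions, because $Q$ is. Hence so is $\mathcal U^\circ$.

*Step 2: the true basis.* Restoring $P$ is a perturbation of size $o(1)$, by (6.4). After this the two columns with $j=0$ span the constants, and all other columns have zero mean. We discard the two.

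For $m\in\mathbb S$, replace $(\Omega_m,\pm\mathrm i)\cos mx$ by $e_{0_m}$ and $\tilde a_m\partial_{\varphi_m}e_{0_m}$. These span the same plane, and the change of basis and its inverse are bounded because $\tilde a_m\ge\gamma$. Finally, $\mathbf t_m=\tilde a_m\partial_{\varphi_m}e_{0_m}+O(\varepsilon^{1/2})$. So $\mathcal U$ is an isomorphism between the same spaces.

By Lemma 2.2 and $\partial_\lambda\mathcal U^{-1}=-\mathcal U^{-1}(\partial_\lambda\mathcal U)\mathcal U^{-1}$, each derivative in $\lambda$ loses one derivative. This gives the first bound in (i). The same two steps at fixed $\varphi$, followed by interpolation in $s$, give the second.

*Step 3: the remainder.* For $|j|\le J$ put $\mathbf r_j=\mathcal Le_j+\mathrm i\mu_j^0e_j$. This vanishes for the flat surface with $\omega=\omega^0$. Hence

$$
\|\mathbf r_j\|_{s_2+k+1}\le C\varepsilon^{1/2}J^{s_2+k+2}w_N(j).
$$

For $j>J$ put $\mathbf r_{-j}=\bar{\mathbf r}_j$ and

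$$
\mathbf r_j=P\operatorname{Ev}\Big(\mathrm i\operatorname{Res}_je^{\mathrm i\Theta^{(j)}}-\mathrm i(\mathcal G-D)e^{\mathrm i\Theta^{(j)}},\ \ -\mathfrak a\,\big\langle\beta^{(j)}e^{\mathrm i\Theta^{(j)}}/\mathfrak a\big\rangle_x\Big).
$$

If $\omega$ is Diophantine, substituting item 2 of Lemma 6.1 gives $\mathcal Le_j=-\mathrm i\mu_j^0e_j+\mathbf r_j$ for these $j$ as well. By item 1, Lemma 2.3, (6.4) and the choice of $M$,

$$
\|\mathbf r_j\|_{s_2+k+1}\le Cj^{-b-3}w_N(j)\qquad(j>J).
$$

Thus $\|\mathbf r_j\|_{s_2+k+1}\le o(1)\langle j\rangle^{-b-2}w_N(j)$ for all $j\in\mathcal I$.

Define the columns of $\Xi$ and $R$ by $\mathcal U^{-1}\mathbf r_j=(\Xi^j,\mathrm iR^j)$. Then (6.3) holds, and (i) with Lemma 2.1 gives $|\Xi|_b+|R|_b=o(1)$.

For every parameter we have $\bar{\mathbf r}_j=\mathbf r_{-j}=-\mathcal R\mathbf r_j$. For $|j|\le J$ this follows from the symmetries of $\mathcal L$, and for $j>J$ from item 3 of Lemma 6.1. In view of (6.1), these identities give (6.2). ∎

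This fixes $s_*$. We also take $s_*\ge s_2+s_0+4$.

## 7 Diagonalization and invertibility

### 7.1 The KAM scheme

A triple in $\mathbb Z^\nu\times\mathcal I^2$ is called nontrivial if it is so after each $0_m$ is read as $0$.

**Proposition 7.1 (Reducibility).** *There are $\mu_j$ as in Theorem 4.1(i), and a matrix $\mathcal V$ commuting with the symmetries (6.1), such that $|\mathcal V^{\pm1}-1|_{s_1}=o(1)$ and*

$$
(\mathcal D+R)\mathcal V=\mathcal V\mathcal D_\infty\quad\text{on }\mathcal C(U),\qquad\mathcal D_\infty=-\mathrm i\partial_\omega-\operatorname{diag}(\mu_j).
$$

*Proof.* Start from $\mathcal D_0=\mathcal D$ and $R_0=R$, and let $\mathsf K\ge2$ be a constant chosen below. Suppose that $\mathcal D_n=-\mathrm i\partial_\omega-\operatorname{diag}(\mu_j^n)$ is given, with real $\mu^n_j=-\mu^n_{-j}$, and that $R_n$ satisfies (6.2).

Split $R_n=[R_n]+R_n^<+R_n^>$. The three parts contain the trivial triples, the nontrivial ones with $L\le\mathsf K^n$, and the remaining ones. By (6.2), the entries $(R_n)_{0_m}^{0_{m'}}(0)$ vanish. So $[R_n]$ is diagonal, real and odd in $j$. Define

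$$
\begin{gathered}
(\Psi_n)_j^{j'}(\ell)=-\iota_L(\omega\cdot\ell-\mu_j^n+\mu_{j'}^n)\,(R_n^<)_j^{j'}(\ell),\qquad\mathcal D_{n+1}=\mathcal D_n+[R_n],\\
R_{n+1}=(1+\Psi_n)^{-1}\big(R_n^>+R_n\Psi_n-\Psi_n[R_n]\big).
\end{gathered}
$$

Since $\iota_L$ is odd, $\Psi_n$ commutes with (6.1), and $R_{n+1}$ satisfies (6.2).

Put $\delta_n=|R_n|_{s_1}$, and suppose that $\sum_{n'\le n}\delta_{n'}$ and $\mathsf K^{\sigma n}\delta_n$ are small. By (2.3) and the definition of $b$,

$$
|\Psi_n|_s\le C\mathsf K^{\sigma n}|R_n|_s,\qquad|R_n^>|_{s_1}\le\mathsf K^{-(\sigma+2)n}|R_n|_b .
$$

Lemma 2.1 and a Neumann series then give

$$
|R_{n+1}|_b\le C_1|R_n|_b,\qquad
\delta_{n+1}\le C_1\big(\mathsf K^{\sigma n}\delta_n^2+\mathsf K^{-(\sigma+2)n}|R_n|_b\big),
$$

with $C_1\ge2$ independent of $\mathsf K$ and $N$. Take $\mathsf K=C_1$ and $\delta=2\mathsf K^{\sigma+2}|R|_b=o(1)$. By induction, for every parameter,

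$$
|R_n|_b\le\mathsf K^n|R|_b,\qquad\delta_n\le\delta\,\mathsf K^{-(\sigma+1)n},\qquad|\Psi_n|_{s_1}\le C\delta\,\mathsf K^{-n}.
$$

Hence $\mathcal V=\lim(1+\Psi_0)\cdots(1+\Psi_n)$ and $\mu_j=\lim\mu_j^n$ exist, and

$$
\|\mu_j-\mu_j^n\|_{C^k}\le2\delta\,\mathsf K^{-(\sigma+1)n}\langle j\rangle^{-1}.\tag{7.1}
$$

The case $n=0$ gives (4.3). All our formulas are pointwise in $\lambda$, so Theorem 4.1(i) is proved.

On $\mathcal C(U)$, by (7.1) and $\sigma\ge\tau$, each divisor used at step $n$ is at least $\frac12\gamma L^{-\tau}$ in modulus. There $\iota_L$ is the true reciprocal, so $[\mathcal D_n,\Psi_n]=-R_n^<$. This gives

$$
(\mathcal D_n+R_n)(1+\Psi_n)=(1+\Psi_n)(\mathcal D_{n+1}+R_{n+1}).
$$

Composing these identities and letting $n\to\infty$ completes the proof. ∎

### 7.2 Approximate inverse

**Proposition 7.2 (Approximate inverse).** *There are a linear map $\mathbf T$ and a bilinear map $\mathcal E$, defined for all parameters, acting pointwise in $\lambda$ and respecting the parities, such that*

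$$
\|\mathbf Tg\|_{s_0+3}\le C\|g\|_{s_1},\qquad\|\mathcal E[f,g]\|_{s_0}\le C\|f\|_{s_1}\|g\|_{s_1},
$$

$$
d\mathcal F(U)\,\mathbf Tg=g+\mathcal E[\mathcal F(U),g]\qquad\text{on }\mathcal C(U).
$$

*Proof.* Let $g=(g_0,g_1,g_2,g_3)$ be real and have the form and the parities of $F$. The pair $g'=(g_1,\,g_2-g_0P\mathfrak a)$ satisfies $\mathcal Rg'=-g'$. Write $\mathcal U^{-1}g'=(g^\phi,g^c)$. Let $\mathcal D^\dagger$ be the multiplier $\iota_{L(\ell,j,0)}(\omega\cdot\ell-\mu_j)$. Define in turn

$$
\begin{gathered}
c=-\mathrm i\,\mathcal V\mathcal D^\dagger\mathcal V^{-1}g^c,\qquad
\hat\omega=\langle g^\phi-\Xi c\rangle_\varphi,\qquad
\phi=\Gamma(g^\phi-\Xi c),\\
(p,q)=(g_0,0)+\mathcal U(\phi,c),\qquad
\xi=\Gamma\Big(g_3+\mathcal T(p,q)-\sum_m\hat\omega_m\xi_m\Big).
\end{gathered}
$$

Let $\hat u$ correspond to $(p,q,\xi)$, and put $\mathbf Tg=(\hat u,\hat\omega)$. By (6.1) it is real and has the required parities. At most $3\sigma+2k+3$ derivatives are lost, which gives the bound on $\mathbf T$.

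Now let $\lambda\in\mathcal C(U)$. The components $0_m$ of $\mathcal V^{-1}g^c$ are odd in $\varphi$, so they have zero mean. On all other modes $\mathcal D^\dagger$ inverts $\mathcal D_\infty$. Hence $\mathrm i(\mathcal D+R)c=g^c$. Also $\partial_\omega\phi+\Xi c+\hat\omega=g^\phi$. By (6.3),

$$
\mathcal L\,\mathcal U(\phi,c)+\sum_m\hat\omega_m\mathbf t_m=g'+\sum_m\phi_m\mathcal L\mathbf t_m .
$$

In the definition of $\xi$, the argument of $\Gamma$ is odd in $\varphi$, so it equals $\partial_\omega\xi$. Lemma 5.1 now gives

$$
d\mathcal F(U)\mathbf Tg=g+\Big(0,\ \sum_m\phi_m\mathcal L\mathbf t_m,\ 0\Big)+\mathcal B[\mathcal F(U),\hat u].
$$

By (5.4), the last two terms are bilinear in $(\mathcal F(U),g)$. Their formula defines $\mathcal E$ for all parameters, with the stated bound. ∎

## 8 Proof of Theorems 4.1 and 1.2

*Proof of Theorem 4.1(ii).* Let $\epsilon_0=C\varepsilon$ be the bound on $\mathcal F(U_0)$ in (4.2). Put

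$$
\epsilon_n=\epsilon_0^{(3/2)^n},\qquad N_n=\epsilon_n^{-1/(24s_*)} .
$$

We construct, **for all $h$**, an $N_n$-admissible $U_n$ and an auxiliary function $Z_n$ such that

$$
\|Z_n\|_{s_0,\infty}\le\epsilon_n,\qquad\mathcal F(U_n)=Z_n\quad\text{on }\bigcap_{n'<n}\mathcal C(U_{n'}).\tag{8.1}
$$

Start with $Z_0=\mathcal F(U_0)$. At step $n$ write $N=N_n$ and $N'=N^{5/4}$, so that $N_{n+1}=N^{3/2}$. Set

$$
g=\mathsf P_{N'}Z_n,\qquad g^\perp=\mathsf P_{N'}^\perp\mathcal F(U_n),\qquad H=\mathbf T(U_n)g,\qquad U_{n+1}=U_n-\mathsf P_{N_{n+1}}H .
$$

Recall that $S=192s_*$, so $N^{-S/4}=\epsilon_n^2$. By (2.1) and (4.2),

$$
\|g\|_{s_1,N'}\le CN^{5s_1/4}\epsilon_n,\qquad
\|g^\perp\|_{s_1,\infty}\le N^{-S/4}\|\mathcal F(U_n)\|_{s_1,N}\le C\epsilon_n^2 .
$$

Since $U_n$ is also $N'$-admissible, Proposition 7.2 gives $\|H\|_{s_0+3,N'}\le CN^{5s_1/4}\epsilon_n\le C$. Using (2.1) again,

$$
\|U_{n+1}-U_n\|_{s_*,\infty}\le CN^{3s_*}\epsilon_n=C\epsilon_n^{7/8},\qquad
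\|\mathsf P_{N_{n+1}}^\perp H\|_{s_0+3,\infty}\le C\epsilon_n^2 .\tag{8.2}
$$

The first bound, summed over the steps, shows that $U_{n+1}$ is $N_{n+1}$-admissible.

Let $\mathcal Q=\mathcal F(U_{n+1})-\mathcal F(U_n)-d\mathcal F(U_n)(U_{n+1}-U_n)$, and define

$$
Z_{n+1}=g^\perp-\mathcal E[g+g^\perp,g]+d\mathcal F(U_n)\mathsf P_{N_{n+1}}^\perp H+\mathcal Q .
$$

The estimates above and (4.2) give

$$
\|Z_{n+1}\|_{s_0,\infty}\le C(\epsilon_n^2+\epsilon_n^{7/4})\le\epsilon_{n+1}.
$$

On $\bigcap_{n'\le n}\mathcal C(U_{n'})$ we have $\mathcal F(U_n)=g+g^\perp$, so Proposition 7.2 gives $\mathcal F(U_{n+1})=Z_{n+1}$. This proves (8.1) at step $n+1$.

By (8.2), $U_n$ converges to an admissible $U_\infty$, with $\|U_\infty-U_n\|_{s_*,\infty}\le C\epsilon_n^{7/8}\le2^{-n}\varepsilon^{2/3}$. Letting $n\to\infty$ in (8.1) gives $\mathcal F(U_\infty)=0$ on $\mathcal C$. ∎

*Proof of Theorem 1.2.* Let $h\in\mathcal C$ and $U=U_\infty$. By (5.2), the linearization of (1.1), in the Eulerian variable and with $\hat q=\hat\psi-B\hat\eta$, is the classical system [La]

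$$
\partial_t\hat\eta+\partial_x(V\hat\eta)=G(\eta)\hat q,\qquad
\partial_t\hat q+V\hat q_x+(1+B_t+VB_x)\hat\eta=0 .
$$

Put $p=X_x\,\hat\eta\circ X$ and $q=P(\hat q\circ X)$. This identifies $\mathcal H^s_\varphi$ with the even pairs of zero mean in $H^{s-1/4}\times H^{s+1/4}$, uniformly in $\varphi$. It sends $\partial_{\varphi_m}(\eta,\psi)$ to $\varepsilon\mathbf t_m$.

We have $X_t=V\circ X$, and (5.3) gives $(1+B_t+VB_x)\circ X=\mathfrak aX_x$. So the system becomes

$$
\partial_tp=\mathcal Gq,\qquad\partial_tq=-P(\mathfrak ap),
$$

which is the evolution equation associated with $\mathcal L$.

By (5.4), $\mathcal L\mathbf t_m=0$. Substitute $(p,q)=\mathcal U(\phi,\mathcal Vc)$, with the operators evaluated at $\varphi=\tilde\omega t$. Since $h\in\mathcal C(U_\infty)$, Propositions 6.2 and 7.1 give

$$
\dot\phi=-\Xi\mathcal Vc,\qquad\dot c_j=\mathrm i\mu_jc_j\quad(j\in\mathcal I).
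$$

Real solutions correspond to real $\phi$ and $c_{-j}=\bar c_j$. With $y_m=c_{0_m}$ and $\mu_{0_m}=0$, this is (1.3).

The bounds on the change of variables follow from Proposition 6.2(i) and from $|\mathcal V^{\pm1}-1|_{s_1}=o(1)$. The quantities $y$ and $|c_j|$ are constant in time, and $\{y=0,c=0\}$ corresponds to $T_\varphi$. This gives (1.4). ∎

## Appendix A. Dirichlet–Neumann operator

We use the classical Cauchy integral formulation, as in [BHL, Wu], with a mirror image for the bottom.

**Proposition A.1 (Dirichlet–Neumann).** *Let $s\ge s_0$. There is $\delta>0$, independent of $N$, such that $\mathcal G=|D|+K(\zeta)$ for $\|\zeta\|_{s+3}<\delta$. The kernel $K(\zeta)$ is a real analytic function of $\zeta$ on this ball, bounded in $\|\cdot\|_s$ uniformly in $N$. Moreover $|D|+K(0)=|D|\tanh(h|D|)$, and $\mathcal G\Phi$ has zero mean.*

*Proof.* Let $\mathcal W$ be the complex potential, normalized to be real on the bottom. It is periodic, because there is no flux through the bottom. Write its trace as $\mathcal W(z(x))=\Phi+\mathrm i\tilde\Phi=:\mathsf W(x)$. The Cauchy–Riemann equations give $\mathcal G\Phi=-\partial_x\tilde\Phi$, which has zero mean.

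By reflection, $\mathcal W$ is holomorphic between the curves $z$ and $z^*=\bar z-2\mathrm ih$, and its trace on $z^*$ is $\overline{\mathsf W}$. Fix $x$ and apply Cauchy's theorem between these curves to the periodic function

$$
z'\longmapsto\big(\mathcal W(z')-\mathsf W(x)\big)\,\frac{\mathrm ie^{\mathrm iz'}}{e^{\mathrm iz'}-e^{\mathrm iz(x)}} .
$$

Write $e^{\mathrm iz(x')}-e^{\mathrm iz(x)}=(e^{\mathrm ix'}-e^{\mathrm ix})\,\mathsf Q(x,x')$, and introduce the kernels

$$
K_1=\frac1{2\pi\mathrm i}\,\partial_{x'}\log\mathsf Q,\qquad
K_2=\frac1{2\pi}\,\frac{\bar z_x(x')}{1-e^{-2h}e^{\mathrm i(z(x)-\bar z(x'))}} .
$$

Their integrals in $x'$ are $0$ and $1$ respectively. On Fourier modes one checks that

$$
\frac1{2\pi}\int_{\mathbb T}\big(\mathsf W(x')-\mathsf W(x)\big)\frac{e^{\mathrm ix'}}{e^{\mathrm ix'}-e^{\mathrm ix}}\,dx'=-\Pi_{<0}\mathsf W(x).
$$

Cauchy's theorem therefore reads $\Pi_{\ge0}\mathsf W+K_1\mathsf W=K_2\overline{\mathsf W}$. Let $\mathsf H=-\mathrm i\operatorname{sgn}D$. The imaginary part of this identity is

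$$
(1+K_3)\tilde\Phi=-(\mathsf H+K_4)\Phi,\qquad K_3=\Pi_0+2\operatorname{Re}(K_1+K_2),\qquad K_4=2\operatorname{Im}(K_1-K_2),
$$

where real and imaginary parts are taken on the kernels.

The function $\mathsf Q-1$ is the divided difference of $e^{\mathrm ix}(e^{\mathrm i\zeta}-1)$ with respect to $e^{\mathrm ix}$. The divided difference of $e^{\mathrm inx}$ is a sum of $|n|$ exponentials $\pm e^{\mathrm i(n'x+n''x')}$, with $n'+n''=n-1$ and $|n'|+|n''|\le|n|+1$. Hence taking it costs at most one derivative. By the algebra property, $K_3$ and $K_4$ are analytic in $\zeta$ and bounded in $\|\cdot\|_{s+1}$.

At $\zeta=0$ we have

$$
K_3=2\Pi_0+e^{-2h|D|},\qquad K_4=-e^{-2h|D|}\mathsf H .
$$

So $(1+K_3)^{-1}-1$ has a smooth kernel at $\zeta=0$. By a Neumann series, it is an analytic kernel, bounded in $\|\cdot\|_{s+1}$, for small $\zeta$. Since $\partial_x\mathsf H=|D|$, the formula

$$
\mathcal G=\partial_x(1+K_3)^{-1}(\mathsf H+K_4)
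$$

proves the proposition. ∎

## References

[AB] T. Alazard, P. Baldi, Gravity capillary standing water waves, *Arch. Ration. Mech. Anal.* 217 (2015).

[AS] T. Alazard, C. Shao, Paracomposition operators and paradifferential reducibility, arXiv:2410.17211; see also KAM via standard fixed point theorems, arXiv:2312.13971.

[BaBM] D. Bambusi, M. Berti, E. Magistrelli, Degenerate KAM theory for partial differential equations, *J. Differential Equations* 250 (2011).

[BB] M. Berti, P. Bolle, A Nash–Moser approach to KAM theory, *Fields Inst. Commun.* 75 (2015).

[BBHM] P. Baldi, M. Berti, E. Haus, R. Montalto, Time quasi-periodic gravity water waves in finite depth, *Invent. Math.* 214 (2018), 739–911; arXiv:1708.01517.

[Be] M. Berti, Long time dynamics of space periodic water waves, Proceedings of the ICM 2026; arXiv:2512.22115.

[BFM] M. Berti, L. Franzoi, A. Maspero, Pure gravity traveling quasi-periodic water waves with constant vorticity, arXiv:2101.12006.

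[BHL] J. T. Beale, T. Y. Hou, J. S. Lowengrub, Growth rates for the linearized motion of fluid interfaces away from equilibrium, *Comm. Pure Appl. Math.* 46 (1993).

[BM] M. Berti, R. Montalto, Quasi-periodic standing wave solutions of gravity-capillary water waves, *Mem. Amer. Math. Soc.* 263 (2020).

[ChS] A. Chatzikaleas, J. Smulevici, Null coordinates for quasi-periodic (1+1)-dimensional wave operators on the circle with applications to reducibility, arXiv:2502.04826.

[CS] W. Craig, C. Sulem, Numerical simulation of gravity waves, *J. Comput. Phys.* 108 (1993).

[FG] R. Feola, F. Giuliani, Time quasi-periodic traveling gravity water waves in infinite depth, arXiv:2011.12794.

[FMT] R. Feola, R. Montalto, S. Terracina, Time quasi-periodic three-dimensional traveling gravity water waves, arXiv:2509.10318.

[In] A. E. Ingham, Some trigonometrical inequalities with applications to the theory of series, *Math. Z.* 41 (1936).

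[IPT] G. Iooss, P. Plotnikov, J. Toland, Standing waves on an infinitely deep perfect fluid under gravity, *Arch. Ration. Mech. Anal.* 177 (2005).

[La] D. Lannes, Well-posedness of the water-waves equations, *J. Amer. Math. Soc.* 18 (2005).

[LGJV] R. de la Llave, A. González, À. Jorba, J. Villanueva, KAM theory without action-angle variables, *Nonlinearity* 18 (2005).

[Mo] J. Moser, Convergent series expansions for quasi-periodic motions, *Math. Ann.* 169 (1967).

[PT] P. Plotnikov, J. Toland, Nash–Moser theory for standing water waves, *Arch. Ration. Mech. Anal.* 159 (2001).

[Ru] H. Rüssmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, *Regul. Chaotic Dyn.* 6 (2001).

[Wu] S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in 2-D, *Invent. Math.* 130 (1997).

[Za] V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, *J. Appl. Mech. Tech. Phys.* 9 (1968).

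[Ze] E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems I, *Comm. Pure Appl. Math.* 28 (1975).
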